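\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Optimal Estimation of Population Size from a Successive Sample with Unknown Selection Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Successive sampling is the standard model for data in which prominent units tend to be found first, such as petroleum discoveries and samples of hidden populations. When the selection weights are known, the order of the sample is known to carry enough information to estimate the population size $N$. We determine what is possible when the weight is an unknown function of an observed mark and the distribution of the marks is unrestricted. For weight functions in a bounded-variation or smoothness class, bounded away from zero, the minimax relative error based on $n\le N/2$ draws is of order $\min\{1,N^2/(vn^{5/2})\}$, where $v$ measures the heterogeneity of the weights. For fixed $v$, consistent estimation is therefore possible exactly when $n/N^{4/5}\to\infty$. The optimal estimator recovers the whole population measure and, for a real mark, is computed by linear programming. When the sampling fraction tends to zero, a one-step correction is asymptotically normal, with an explicit variance that matches a local asymptotic minimax bound. If the weight is an unknown power of the mark, the optimal rate improves to $N/n^{3/2}$.
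\end{abstract}

\section{Introduction}

Consider a population of $N$ units with marks $x_1,\ldots,x_N$ and a positive weight function $w$. In successive sampling, units are drawn one at a time without replacement. At each draw, a remaining unit $i$ is selected with probability
\begin{equation}\label{model}
w(x_i)\Big/\sum_{j\text{ not yet drawn}}w(x_j).
\end{equation}
Only the marks of the first $n$ units are recorded, in order of appearance. The model describes petroleum exploration, where the mark is the size of a field \citep{AK86,NW89,West96}, and it approximates respondent-driven sampling, where the mark is a network degree \citep{HGM14}. It also describes the order of capture in a continuous-time removal experiment with unrecorded, time-varying effort. In each case the main question is how much of the population has not yet been seen.

\citet{Rosen72} and \citet{Gordon83} developed the limit theory of \eqref{model}. \citet{BNW92} studied nonparametric maximum likelihood and showed that the order of the sample makes $N$ estimable. \citet{Gordon93} obtained estimators by matching weighted totals from different portions of the sample. These large-sample results take the weights of the sampled units as given. The Bayesian methods of \citet{West96} and \citet{HGM14} use, in addition, a parametric law for the marks.

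The weight function, however, describes the behaviour of explorers, respondents or animals, and is not under the control of the statistician. Related work suggests that it need not be known. Change-in-ratio methods allow unequal encounter probabilities among finitely many subclasses, using composition surveys or effort data \citep{UP95}. Unobserved mass also enters the likelihood of right-truncated data with parametric proportional hazards \citep{FMS93}. To our knowledge, it has remained unsettled whether $N$ can be estimated from one ordered sample when both $w$ and the mark distribution are nonparametric, and how many draws this requires.

We answer both questions. The mark distributions in different stretches of the sample satisfy a density ratio model in the sense of \citet{Anderson79}, with the population as the unspecified baseline. If three consecutive stretches represent equal sampling effort, the two successive density ratios coincide. This is the basis of the removal method of \citet{Moran51} and \citet{Zippin56}. We prove a quantitative converse: when the weights are not all equal, nearly equal density ratios force nearly equal efforts. Three passes of equal effort can thus be located from the data.

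The paper establishes the following results.
\begin{itemize}
\item[(i)] An explicit estimator of the population measure has relative error $O\{N^2/(vn^{5/2})\}$. The bound is nonasymptotic and requires no superpopulation model. At a fixed sampling fraction and fixed $v$, the rate is $n^{-1/2}$.
\item[(ii)] A matching lower bound in $N$, $n$ and $v$ holds already for populations with two distinct marks.
\item[(iii)] For $N^{4/5}\ll n\ll N$, a one-step estimator is asymptotically normal and yields confidence intervals. Its variance cannot be improved at populations with finitely many marks.
\item[(iv)] For $w(x)=x^\theta$ with unknown $\theta$, the optimal rate is $N/n^{3/2}$, the same as with known $\theta$.
\end{itemize}

Section~\ref{sec:setup} gives the assumptions and the estimator. Section~\ref{sec:theory} states the main theorems, Section~\ref{sec:comp} treats computation, and Section~\ref{sec:disc} discusses limitations. All proofs are in the appendices.

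\section{Problem setup and estimation}\label{sec:setup}

\subsection{Assumptions and identifiability}

Let $\nu=\sum_{i=1}^N\delta_{x_i}$ be the population measure, $F=\nu/N$ the mark distribution, and $f=n/N$ the sampling fraction. The observed marks are $X_1,\ldots,X_n$, and $S_k=\sum_{i\le k}\delta_{X_i}$. For a measure $\mu$ and a function $\phi$, we write $\mu\phi=\int\phi\,d\mu$, whereas $\phi\mu$ is the measure with density $\phi$ with respect to $\mu$.

The mark space $\X$ and a normed space $\B$ of functions on it are of either of two types.
\begin{itemize}
\item[(a)] $\X$ is a real interval, and $\|\phi\|$ is $\sup|\phi|$ plus the total variation of $\phi$.
\item[(b)] $\X=[0,1]^d$, $\B=C^r(\X)$ for an integer $r>d/2$, and $\|\phi\|=\sum_{|\alpha|\le r}\sup|\partial^\alpha\phi|/\alpha!$.
\end{itemize}
Type (a) covers monotone weights, unimodal weights, and arbitrary weights on finitely many classes. For a signed measure, put $\|\mu\|_*=\sup_{\|\phi\|\le1}|\mu\phi|$. We make two assumptions.
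\begin{itemize}
\item[A1.] $0<\|w\|\le\Gamma\inf w$ for a constant $\Gamma>1$.
\item[A2.] $n\le N/2$.
\end{itemize}
Some lower bound on the relative weights is necessary, because units of negligible weight cannot be detected. Assumption A2 can always be met by using only the first half of the sample.

Call $\phi$ comonotone with $w$ if $\{\phi(x)-\phi(x')\}\{w(x)-w(x')\}\ge0$ for all $x,x'$. We measure heterogeneity by
\[
v(\nu,w)=\sup\bigl\{\Cov_F(w,\phi)/Fw:\ \|\phi\|\le1,\ \phi\text{ comonotone with }w\bigr\}.
\]
It is at most $F|w-Fw|/Fw\le2$. Taking $\phi=w/\|w\|$ shows that it is at least $\Var_F(w)/\{\Gamma(Fw)^2\}$. For monotone $w$ of type (a), taking $\phi=I(w>Fw)/2$ shows that it is within a factor of four of $F|w-Fw|/Fw$.

Let $T_1,\ldots,T_N$ be independent exponential times with rates $w(x_i)$. Their increasing order has the law \eqref{model}; see \citet{Gordon83}. The measure of the units drawn by time $t$ and its expectation are
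\[
\wh m_t=\sum_{i=1}^NI(T_i\le t)\delta_{x_i},\qquad m_t=(1-e^{-tw})\nu.
\]
The times are not observed. Nevertheless, equal time intervals can be recognized from the expected catches.

\begin{proposition}\label{prop:id}
Suppose that $w$ is not constant on the population. Let $0=s_0<s_1<s_2<s_3$ and $a_k=m_{s_k}-m_{s_{k-1}}$. There is a function $q$ with $a_2=qa_1$ and $a_3=qa_2$ if and only if the three time intervals have equal length. In that case $\nu=(a_1+a_2+a_3)/(1-q^3)$.
\end{proposition}

The proof is in Appendix~\ref{app:upper}.

\subsection{The estimator}

Fix a constant $\Lambda>1$. For integers $0<i<j<n$, split the sample into the blocks
\[
A_1=S_i,\qquad A_2=S_j-S_i,\qquad A_3=S_n-S_j.
\]
Call $(i,j)$ admissible if each block contains at least $e^{-\Lambda}n/6$ observations. Define
\begin{gather*}
\mathcal Q=\bigl\{q\in\B:\ q\ge e^{-\Lambda},\ 0<\|1-q\|\le\Lambda\inf(1-q)\bigr\},\\
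L(i,j,q)=\|A_2-qA_1\|_*+\|A_3-qA_2\|_*.
\end{gather*}
Choose an admissible pair and $\wh q\in\mathcal Q$ that minimize $L$ to within an additive error of one. The estimators are
\begin{equation}\label{est}
\wh w=-3\log\wh q,\qquad \wh\nu=\frac{S_n}{1-e^{-\wh w}},\qquad \wh N=\wh\nu(\X).
\end{equation}
Thus $\wh\nu$ is an inverse probability weighted estimator with fitted inclusion probabilities $1-\wh q^{\,3}$. It uses neither $N$ nor $v(\nu,w)$.

\section{Minimax rates and statistical inference}\label{sec:theory}

\subsection{Unspecified weight function}

\begin{theorem}\label{thm:upper}
There is a constant $\Lambda_0=\Lambda_0(\B,\Gamma)$ with the following property. If A1 and A2 hold, $\Lambda\ge\Lambda_0$ and $n\ge6e^\Lambda$, then
\[
E\min\Bigl\{1,\frac{\|\wh\nu-\nu\|_*}{N}\Bigr\}\le\frac{CN^2}{v(\nu,w)\,n^{5/2}},
\]
where $C$ depends only on $\B$, $\Gamma$ and $\Lambda$.
\end{theorem}

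The theorem controls all population totals $\nu\phi$ with $\|\phi\|\le1$ at once. These include $N$ and, for type (a), half the number of units with mark below any given level. We take $\Lambda\ge\Lambda_0$ from now on.

Let $\mathcal C(M,v)$ be the set of pairs $(\nu,w)$ that satisfy A1, $M\le N\le4M$ and $v(\nu,w)\ge v$.

\begin{theorem}\label{thm:lower}
There are positive constants $c$, $v_0$ and $M_0$, depending only on $\B$ and $\Gamma$, such that for $M\ge M_0$, $n\le M/2$ and $0<v\le v_0$,
\[
\inf_T\sup_{\mathcal C(M,v)}E\min\{1,|T/N-1|\}\ge c\min\Bigl\{1,\frac{M^2}{vn^{5/2}}\Bigr\}.
\]
The infimum is over all estimators based on $X_1,\ldots,X_n$.
\end{theorem}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. For fixed $v$, the two theorems show that uniformly consistent estimation is possible if and only if $n/N^{4/5}\to\infty$.

The exponent has a simple explanation. The composition of the sample drifts by an amount of order $f$, and this linear drift determines $w$ only up to an additive constant. The constant is needed to estimate $N$. It first appears in the curvature of the drift, which is of order $f^2$ and must be compared with noise of order $n^{-1/2}$.

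\subsection{Efficient estimation and confidence intervals}

The preceding explanation indicates that only the additive constant in $\wh w$ needs to be refined. Put
\[
g(z)=\frac{z}{1-e^{-z}},\qquad \kappa(t,z)=g(z)e^{-tz},\qquad p(u)=u^2-u+\frac16,
\]
with $g(0)=1$. For a probability measure $G$ and functions $y,\phi$, define
\[
\Psi(G,y,\phi)=\int_0^1p\Bigl(\int_0^tG\kappa(u,y)\,du\Bigr)\,G\{\phi\kappa(t,y)\}\,dt.
\]
This is the model value of the curvature statistic
\[
Q(\phi)=\sum_{k=1}^np_k\phi(X_k),\qquad p_k=\int_{(k-1)/n}^{k/n}p(u)\,du.
\]
With $\wh G=S_n/n$, the one-step estimator is
\[
\wh c=\frac{360\{Q(\wh w)-\Psi(\wh G,\wh w,\wh w)\}}{\Var_{\wh G}(\wh w)},\qquad
\wt w=\wh w-\wh c,\qquad
\wt N=\sum_{k=1}^n\frac1{1-e^{-\wt w(X_k)}}.
\]
We set $\wt N=\wh N$ if the variance is zero or $\wt w$ is not positive. Let $F^w=wF/Fw$ be the size-biased mark distribution, and define the scale-invariant quantity
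\[
\sigma^2=\frac{720\,(Fw)^4\{F(1/w)\}^2}{\Var_{F^w}(w)}.
\]

\begin{theorem}\label{thm:eff}
Consider a sequence of populations and weights satisfying A1, with $v(\nu,w)$ bounded away from zero, $f\to0$ and $nf^4\to\infty$.
\begin{itemize}
\item[(i)] The variable $\sqrt n f^2(\wt N/N-1)/\sigma$ converges in distribution to a standard normal variable $W$. So does $(\wt N/N-1)/\wh s$, where
\[
\wh s^{\,2}=\frac{720}{n\Var_{\wh G}(\wh w)}\Bigl\{\frac{\wh G(\wh w^{-2})}{\wh G(\wh w^{-1})}\Bigr\}^2.
\]
\item[(ii)] Suppose further that the marks take finitely many fixed values, whose proportions have positive limits, and that $w$ is fixed with $\|w\|<\Gamma\inf w$. For each $s\in\mathbb R$ and all large $n$, there are populations on the same marks and weights satisfying A1, of size $N_s=N[1+\{s+o(1)\}\sigma/(\sqrt nf^2)]$, such that every sequence of estimators $T$ satisfies
\[
\sup_{I\subset\mathbb R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{s\in I}
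E_s\,\mathcal L\Bigl\{\frac{\sqrt nf^2|T-N_s|}{\sigma N}\Bigr\}\ge E\mathcal L(|W|).
\]
Here $s=0$ is the original model, and $\mathcal L$ is any bounded, continuous, nondecreasing loss.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:eff}. By part (i), $\wt N(1\pm z_{\alpha/2}\wh s)$ is an asymptotic $1-\alpha$ confidence interval for $N$, where $z_{\alpha/2}$ is the upper normal quantile.

\subsection{Power weights with an unknown exponent}

Discovery models often take $w(x)=x^\theta$. The log density ratio of the marks drawn at two different times is then affine in the transformation of \citet{BC64},
\[
B(x;\theta)=(x^\theta-1)/\theta,\qquad B(x;0)=\log x.
\]
\citet{CLTL26} show that the exponent of such a density ratio is identified jointly with its intercept and slope. Our proof uses a quantitative version of this fact for finite populations.

Let $\B$ be of type (a), with $\X$ a compact interval in $(0,\infty)$. Fix a compact interval $J\subset(0,\infty)$, three disjoint closed intervals in $\X$, and $\pi_0\in(0,1/3]$.
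\begin{itemize}
\item[A3.] $w(x)\propto x^\theta$ for some $\theta\in J$, and $F$ gives mass at least $\pi_0$ to each of the three intervals.
\end{itemize}
This implies A1 with a fixed $\Gamma$. Let $\wh\nu_{\rm pow}$ be the estimator \eqref{est} with $\mathcal Q$ restricted to its members of the form $\exp(-bx^{\theta'})$, $b>0$, $\theta'\in J$.

\begin{theorem}\label{thm:pow}
Under A2 and A3, for $n\ge6e^\Lambda$,
\[
E\min\{1,\|\wh\nu_{\rm pow}-\nu\|_*/N\}\le CN/n^{3/2}.
\]
Conversely, let $M\ge6$ and $n\le M/2$. Over populations satisfying A3 and $M\le N\le4M$, every estimator $T$ has $\sup E\min\{1,|T/N-1|\}\ge c\min\{1,M/n^{3/2}\}$, even if $\theta$ is known. The constants depend only on $\Lambda$ and the quantities fixed before A3.
\end{theorem}

The proof is in Appendix~\ref{app:pow}.

\section{Computation}\label{sec:comp}

For type (a) and a finitely supported signed measure $\mu$, summation by parts gives
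\[
\tfrac12\sup_x|\mu(-\infty,x]|\le\|\mu\|_*\le\sup_x|\mu(-\infty,x]|.
\]
The Kolmogorov norm may therefore replace $\|\cdot\|_*$ in $L$. This changes only the unspecified constants in the proofs.

The criterion depends on $q$ only through its values $q_1,\ldots,q_m$ at the ordered distinct sample marks. Extending these values to a step function preserves their range and total variation. With an auxiliary variable $b\ge0$, the constraints become
\[
e^{-\Lambda}\le q_l\le1-b\quad(l\le m),\qquad
\max_l(1-q_l)+\sum_{l<m}|q_{l+1}-q_l|\le\Lambda b.
\]
For each $(i,j)$, minimizing $L$ is thus a linear program with $O(n)$ variables and constraints. The only feasible point outside $\mathcal Q$ is $q\equiv1$. Replacing it by $q\equiv1-1/(2n)$ increases $L$ by less than one. Hence \eqref{est} is obtained from fewer than $n^2$ linear programs.

\section{Discussion}\label{sec:disc}

The order of a biased sample determines both the bias and the size of the population. Leaving the weight function unspecified costs a factor of $N/n$ in the error, relative to a power model. This cost is already present with two unknown class weights.

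The constant 720 in Theorem~\ref{thm:eff} is large. At small sampling fractions, precise estimates from moderate samples must therefore draw on assumptions about the weights or on outside information.

Our results have several limitations. The weight must be a function of the observed mark. The choice of $\Lambda$ requires an upper bound on $\Gamma$, and we have not optimized the dependence of the constants on $\Gamma$. Finally, when $n/N$ has a positive limit, we obtain the optimal rate but not the optimal asymptotic variance.

\appendix
\section{Preliminaries}\label{app:pre}

Constants $c,C>0$ may change from line to line. They depend only on the quantities fixed in the theorem being proved. Both types of space have the following properties, with $r=1$ for type (a).
\begin{itemize}
\item[P1.] $\|1\|=1$, $\sup|\phi|\le\|\phi\|$ and $\|\phi\psi\|\le\|\phi\|\|\psi\|$.
\item[P2.] If $\|\phi\|\le b$ and $h$ is smooth on a compact interval containing the range of $\phi$, then $\|h(\phi)\|\le C_b\max_{0\le j\le r}\sup|h^{(j)}|$.
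\item[P3.] For some $\alpha\in(0,2)$ and every probability measure $P$, the logarithm of the $\epsilon$-covering number of the unit ball in $L^2(P)$ is at most $C\epsilon^{-\alpha}$.
\end{itemize}
The first two follow from the product and chain rules. The third holds with $\alpha=1$ for type (a) and $\alpha=d/r$ for type (b) \citep[Theorems 2.7.5 and 2.7.1]{VW96}.

The model does not depend on the scale of $w$. Unless stated otherwise, we choose the scale so that $m_1(\X)=n$, that is, $F(1-e^{-w})=f$. Then $Fw\ge f$ and $\inf w\le-\log(1-f)\le2f$. By A1,
\begin{equation}\label{scale}
f/\Gamma\le\inf w\le\|w\|\le2\Gamma f\le\Gamma.
\end{equation}
In particular, $w/f$ and $f/w$ have bounded norms.

We use the seminorm $|\phi|_F=\|\phi F\|_*$. It satisfies
\[
|F\phi|\le|\phi|_F\le\sup|\phi|,\qquad |\phi\psi|_F\le\|\psi\|\,|\phi|_F.
\]
For $s\in[0,n]$, let $t(s)\in[0,1]$ solve $m_{t(s)}(\X)=s$, and put $\bar S_s=m_{t(s)}$. Finally, let
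\[
Z=\sup_{t\le2}\|\wh m_t-m_t\|_*,\qquad \eta=(Z+1)/n.
\]

\begin{lemma}\label{lem:emp}
Under A1 and A2 the following hold.
\begin{itemize}
\item[(i)] $\max_{k\le n}\|S_k-\bar S_k\|_*\le2Z$ and $EZ\le C\sqrt n$.
\item[(ii)] If $n\to\infty$ and the random functions $\phi_n$ satisfy $\|\phi_n\|=O_p(1)$ and $F\phi_n^2=o_p(1)$, then $\max_{k\le n}|(S_k-\bar S_k)\phi_n|=o_p(\sqrt n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The measures $S_k$ and $\wh m_{t(k)}$ are initial segments of the same ordering. Their distance is at most $|k-\wh m_{t(k)}(\X)|\le Z$, which gives the first inequality.

Let $Z(\delta)$ be the supremum of $|(\wh m_t-m_t)\phi|$ over $t\le2$, $\|\phi\|\le1$ and $F\phi^2\le\delta^2$. Then $Z(1)=Z$. Put $K=\wh m_2(\X)$, so that $EK\le2n$. Symmetrize with independent random signs and condition on the $T_i$. The supremum over $t$ is then a maximum of partial sums of independent symmetric vectors, and L\'evy's inequality removes it at the cost of a factor of two. Dudley's entropy bound and P3 give
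\[
EZ(\delta)\le CE\Bigl[K^{\alpha/4}\bigl\{\sup_\phi\wh m_2\phi^2\bigr\}^{1/2-\alpha/4}\Bigr],
\]
with the supremum over the same functions $\phi$. Bounding it by $K$ yields $EZ\le C\sqrt n$. Since $\|\phi^2\|\le1$, the supremum is also at most $Cn\delta^2+Z$. H\"older's inequality then gives
\begin{equation}\label{modulus}
EZ(\delta)\le C\sqrt n\,(\delta^2+n^{-1/2})^{1/2-\alpha/4}.
\end{equation}

Let $T_{(k)}$ be the $k$th smallest time. Since $m_2(\X)\ge(1+e^{-\Gamma})n$, we have $T_{(n)}\le2$ with probability tending to one. On that event, write
\[
(S_k-\bar S_k)\phi_n=(\wh m_{T_{(k)}}-m_{T_{(k)}})\phi_n+(m_{T_{(k)}}-m_{t(k)})\phi_n.
\]
The first term is $o_p(\sqrt n)$ uniformly in $k$, by \eqref{modulus}. The measure in the second term has one sign and mass at most $Z$. By \eqref{scale}, its density with respect to $F$ varies by at most a constant factor. The second term is therefore at most $CZF|\phi_n|=o_p(\sqrt n)$ in absolute value.
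\end{proof}

\section{Proofs of Proposition~\ref{prop:id} and Theorem~\ref{thm:upper}}\label{app:upper}

For $0=s_0<s_1<s_2<s_3=1$, define
\[
\ell_k=s_k-s_{k-1},\qquad \rho=|\ell_1-\ell_2|+|\ell_3-\ell_2|,\qquad
\Delta_k(y)=\int_{s_{k-1}}^{s_k}e^{-uy}\,du.
\]
Put $H_k=\log(\Delta_k/\Delta_{k+1})$ for $k=1,2$, and $\Theta=H_1-H_2$.

\begin{lemma}\label{lem:key}
For each $b>0$ there is $c_b>0$ such that, for every choice of $s_1,s_2$, either $|\Theta|\ge c_b\rho$ throughout $[0,b]$ or $|\Theta'|\ge c_b\rho$ throughout $[0,b]$.
\end{lemma}

\begin{proof}
Direct calculation gives
\[
e^{\Theta(y)}=\frac{\Delta_1\Delta_3}{\Delta_2^2}(y)
=\frac{e^{\ell_1y}-1}{e^{\ell_2y}-1}\cdot\frac{1-e^{-\ell_3y}}{1-e^{-\ell_2y}}.
\]
The derivatives of $\log(e^{uy}-1)$ and $\log(1-e^{-uy})$ in $u$ are $g(uy)/u$ and $g(-uy)/u$. Hence
\begin{align*}
\Theta(y)&=\int_{\ell_2}^{\ell_1}\frac{g(uy)}u\,du+\int_{\ell_2}^{\ell_3}\frac{g(-uy)}u\,du,\\
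\Theta'(y)&=\int_{\ell_2}^{\ell_1}g'(uy)\,du-\int_{\ell_2}^{\ell_3}g'(-uy)\,du.
\end{align*}
Since $1/g(z)=\int_0^1e^{-uz}du$, both $g$ and $g'$ have positive minima on $[-b,b]$. If $(\ell_1-\ell_2)(\ell_3-\ell_2)\ge0$, the two terms of $\Theta$ have the same sign. Otherwise the two terms of $\Theta'$ have the same sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Rescale time and $w$ so that $s_3=1$. Since $a_k=w\Delta_k(w)\nu$, a function $q$ exists exactly when $\Theta(w(x_i))=0$ for all $i$. Then $\Theta$ has two distinct zeros, and Lemma~\ref{lem:key} forces $\rho=0$. If $\rho=0$, then $q=e^{-w/3}$ on the population, and $a_1+a_2+a_3=(1-q^3)\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All inequalities before the last line hold for every realization of the $T_i$.

\emph{Step 1: the minimum of the criterion.}
Let $q_0=e^{-w/3}$. We have $1-q_0=wh(w)$ with $h$ smooth and positive on $[0,\Gamma]$. By A1 and P2, $q_0\in\mathcal Q$ whenever $\Lambda\ge\Lambda_0$, for a suitable $\Lambda_0\ge\Gamma$.

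The measures $b_k=m_{k/3}-m_{(k-1)/3}$ satisfy $b_{k+1}=q_0b_k$, and each has mass at least $e^{-\Gamma}n/3$. As $n\ge6e^\Lambda$, the pair $i=\lfloor m_{1/3}(\X)\rfloor$, $j=\lfloor m_{2/3}(\X)\rfloor$ is admissible. By Lemma~\ref{lem:emp}, its blocks satisfy $\|A_k-b_k\|_*\le4Z+2$. The value of $L$ at the estimator is therefore at most $Cn\eta$.

\emph{Step 2: two approximations to $\wh w$.}
Now let $(i,j)$ be the selected pair, and put $s_1=t(i)$ and $s_2=t(j)$. The measures
\[
a_k=m_{s_k}-m_{s_{k-1}}=n(w/f)\Delta_k(w)F
\]
have the same masses as the $A_k$. These masses are at most $2\Gamma n\ell_k$, so admissibility gives $\ell_k\ge c$. Thus the $\Delta_k$ are bounded away from zero and have bounded derivatives on $[0,\Gamma]$.

Since $\|A_k-a_k\|_*\le4Z$ and $\|\wh q\|\le C$, Step 1 yields $\|a_{k+1}-\wh qa_k\|_*\le Cn\eta$. Multiplication by $f/\{w\Delta_k(w)\}$, which has bounded norm, gives
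\[
|R_k-\wh q|_F\le C\eta,\qquad R_k=\Delta_{k+1}(w)/\Delta_k(w),\quad k=1,2.
\]
We have $\log R_k-\log\wh q=(R_k-\wh q)\int_0^1\{uR_k+(1-u)\wh q\}^{-1}du$, and the integral has bounded norm by P2. Consequently
\begin{equation}\label{two}
|\wh w-3H_k(w)|_F\le C\eta\quad(k=1,2),\qquad |\Theta(w)|_F\le C\eta.
\end{equation}

Put $c_k=3H_k(0)=3\log(\ell_k/\ell_{k+1})$, and write $3H_k(y)=c_k+y+yh_k(y)$. The function $h_k$ is smooth jointly in $y\in[0,\Gamma]$ and in $(\ell_1,\ell_2,\ell_3)$, over the compact convex set where $\ell_l\ge c$ and $\sum\ell_l=1$. It vanishes identically when all $\ell_l=1/3$. Since $|\ell_l-1/3|\le\rho$, it and its first $r$ derivatives in $y$ are bounded by $C\rho$. By \eqref{scale} and \eqref{two},
\begin{equation}\label{shift}
|\wh w-w-c_k|_F\le C(\eta+\rho f)\quad(k=1,2),\qquad c\rho\le|c_1|+|c_2|\le C\rho.
\end{equation}

\emph{Step 3: the three intervals are nearly equal.}
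Apply Lemma~\ref{lem:key} with $b=\Gamma$. In the first alternative $\Theta$ has constant sign, so $c\rho\le|F\Theta(w)|\le C\eta$. In the second, $\Theta$ is monotone with slope at least $c\rho$ in absolute value. For $\phi$ comonotone with $w$ and $\|\phi\|\le1$, it follows that
\begin{align*}
c\rho\Cov_F(w,\phi)
&\le\frac12\Bigl|\iint\{\Theta(w(x))-\Theta(w(x'))\}\{\phi(x)-\phi(x')\}\,dF(x)\,dF(x')\Bigr|\\
&=|F\{\Theta(w)(\phi-F\phi)\}|\le2|\Theta(w)|_F\le C\eta.
\end{align*}
Write $v=v(\nu,w)$. Since $Fw\ge f$ and $vf\le1$, both alternatives give
\begin{equation}\label{rho}
\rho\le C\eta/(vf).
\end{equation}

\emph{Step 4: inverse probability weighting.}
By \eqref{shift}, $\delta:=|\wh w-w|_F\le C(\eta+\rho)$. The function $-3\log y/(1-y)$ is smooth and positive on $[e^{-\Lambda},1]$. The definition of $\mathcal Q$ therefore gives
\begin{equation}\label{what}
\|\wh w\|\le C\inf\wh w\le C.
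\end{equation}
Suppose that $\delta\le f/2$. Then $F\wh w\ge f/2$, so $\inf\wh w\ge cf$ and
$\|(1-e^{-\wh w})^{-1}\|=\|g(\wh w)/\wh w\|\le C/f$. For any positive function $y$,
\begin{equation}\label{ht}
\frac{S_n}{1-e^{-y}}-\nu=\frac{S_n-\bar S_n}{1-e^{-y}}
-\frac{(y-w)\int_0^1e^{-w-u(y-w)}du}{1-e^{-y}}\,\nu.
\end{equation}
Taking $y=\wh w$ gives $\|\wh\nu-\nu\|_*\le C(Z+N\delta)/f$. Hence
\begin{equation}\label{final}
\min\{1,\|\wh\nu-\nu\|_*/N\}\le C(\eta+\rho)/f.
\end{equation}
This inequality is trivial if $\delta>f/2$. Substitute \eqref{rho} and use $E\eta\le Cn^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use two standard facts. First, if the log ratio of two probability vectors has range at most $D$, their Kullback--Leibler divergence is at most $D^2/8$, by Hoeffding's lemma. Second, $\int\min(dP,dP')\ge\frac12e^{-\mathrm{KL}(P,P')}$ \citep[Lemma 2.6]{Tsy09}. For population sizes $N<N'$, the two losses of any estimate add up to at least $(N'-N)/N'$. The larger of the two risks is therefore at least
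\begin{equation}\label{lecam}
\frac{N'-N}{4N'}\,e^{-\mathrm{KL}(P,P')}.
\end{equation}

\emph{The two populations.}
Fix marks $x^0,x^1$ and $\phi_0\in\B$ with $0\le\phi_0\le1$, $\phi_0(x^0)=0$ and $\phi_0(x^1)=1$. For a large constant $C_1$, set
\[
\epsilon=\max\{C_1v,M^{-1/2}\},\qquad \omega=1+\epsilon,\qquad
a=\tfrac14\min\{1,M^2/(\epsilon n^{5/2})\}.
\]
Choose $v_0$ and $M_0$ so that $4/M\le\epsilon$ and $5\epsilon\le\min\{1,(\Gamma-1)/\|\phi_0\|\}$.

The first population has $M$ units of each mark and weight function $1+(\omega-1)\phi_0$. The second has
\[
N_0'=\lceil M/(1-\omega a)\rceil,\qquad N_1'=\lceil M/(1-a)\rceil
\]
units of the two marks and weight function $1+(\omega'-1)\phi_0$, where $\omega'=\omega N_0'/N_1'$. The sizes are $N=2M$ and $N'\in[(2+a)M,4M]$.

Put $a_j=1-M/N_j'$. Both $a_1-a$ and $a_0-\omega a$ lie in $[0,1/M]$, so
\[
\omega'-1=\frac{\epsilon+a_0-\omega a_1}{1-a_0}\in[\epsilon/2,5\epsilon].
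\]
Both weight functions thus satisfy A1. All class proportions lie in $[1/4,3/4]$, so the test function $\phi_0/\|\phi_0\|$ shows that both heterogeneity indices are at least $c\epsilon$. For $C_1$ large enough, both models belong to $\mathcal C(M,v)$.

\emph{Their divergence.}
Suppose that $K_0$ and $K_1$ units of the two marks have been drawn, and put $z_j=K_j/(M-K_j)\le1$. The log odds of mark $x^1$ at the next draw differ between the models by
\[
D=\log(1+a_1z_1)-\log(1+a_0z_0).
\]
Hence $|D|\le a|z_1-\omega z_0|+2/M$. With $V=K_1-\omega K_0$,
\[
|z_1-\omega z_0|=\frac{|MV+\epsilon K_0K_1|}{(M-K_0)(M-K_1)}\le\frac{4|V|}M+\frac{4\epsilon n^2}{M^2}.
\]
Let $V_k$ be the value of $V$ after $k$ draws. Its increments are at most two in absolute value. Under the first model, their conditional mean is
\[
\frac{\omega(K_0-K_1)}{R}=-\frac{\omega(V+\epsilon K_0)}{R},\qquad R=\omega(M-K_1)+M-K_0\ge M.
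\]
The Doob decomposition gives
\[
(EV_k^2)^{1/2}\le2\sqrt n+\frac2M\sum_{l<k}\{(EV_l^2)^{1/2}+\epsilon n\}.
\]
By Gronwall's inequality, $EV_k^2\le C(n+\epsilon^2n^4/M^2)$ for $k\le n$. The chain rule for the divergence now yields
\[
\mathrm{KL}(P,P')\le Cn\Bigl\{a^2\Bigl(\frac n{M^2}+\frac{\epsilon^2n^4}{M^4}\Bigr)+\frac1{M^2}\Bigr\}\le C.
\]
By \eqref{lecam}, the minimax risk is at least $ca$. If $\epsilon=C_1v$, this is the stated bound. If $\epsilon=M^{-1/2}$, then $a=1/4$, and the bound again follows. \qed

\section{Proof of Theorem~\ref{thm:eff}}\label{app:eff}

\subsection*{Part (i)}

Put $G=m_1/n$. Its density $(1-e^{-w})/f$ with respect to $F$ has bounded norm, and $\|\wh G-G\|_*\le2\eta$. Moreover, $dG/dF^w=1+O(f)$, $Fw=f\{1+O(f)\}$ and $\Var_G(w)\asymp f^2$. The last relation uses the lower bound on $v(\nu,w)$.

By \eqref{shift} and \eqref{rho},
\begin{equation}\label{decomp}
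\wh w=w+c_1+e,\qquad |e|_F=O_p(n^{-1/2}),\qquad c_1=O_p(n^{-1/2}/f)=o_p(f).
\end{equation}
In view of \eqref{what}, we may work on an event of probability tending to one on which $\inf\wh w\ge cf$ and $\|w\|,\|\wh w\|\le C_1f$. For $m=\pm1,\pm2$, factoring $\wh w^m-w^m$ gives
\begin{equation}\label{moments}
\wh G\wh w^m-Gw^m=o_p(f^m).
\end{equation}
Likewise $\Cov_G(\wh w,w)=\Var_G(w)+o_p(f^2)$.

\emph{Step 1: expansion of $\Psi$.}
Let $P$ be any probability measure, and let $y,\phi$ be bounded. For small real $z$, set $u=\int_0^tP\kappa(t',zy)\,dt'$. This maps $[0,1]$ onto itself, and
\[
\Psi(P,zy,\phi)=\int_0^1p(u)\,\frac{P\{\phi\kappa(t,zy)\}}{P\kappa(t,zy)}\,du.
\]
With $b=1/2-t$, we have $\log\kappa(t,zy)=bzy-z^2y^2/24+O(z^4)$. Hence $b=1/2-u+z(u-u^2)Py/2+O(z^2)$, and the ratio in the integrand is
\[
P\phi+bz\Cov_P(\phi,y)+\tfrac12b^2z^2\Cov_P\{\phi,(y-Py)^2\}-\tfrac1{24}z^2\Cov_P(\phi,y^2)+O(z^3).
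\]
The polynomial $p$ is orthogonal to $1$ and $u$, and $\int_0^1u^2p(u)\,du=\int_0^1p^2=1/180$. Thus $\Psi(P,zy,\phi)=z^2\Psi_2(P,y,\phi)+O(z^3)$, where
\[
\Psi_2(P,y,\phi)=\frac1{360}\bigl[\Cov_P\{\phi,(y-Py)^2\}-(Py)\Cov_P(\phi,y)\bigr].
\]

\emph{Step 2: the effect of estimating $G$ and $w$.}
We claim that, uniformly over $\|\phi\|\le1$,
\begin{equation}\label{psi}
\Psi(\wh G,\wh w,\phi)-\Psi(G,w,\phi)=-c_1\Cov_G(\phi,w)/360+O_p(fn^{-1/2}).
\end{equation}
The Taylor coefficients of $\kappa(t,\cdot)$ at zero are bounded uniformly in $t\in[0,1]$. For integers $m\ge0$, P1 gives
\[
|\wh G(\phi\wh w^m)-G(\phi w^m)|\le C(C_1f)^m\bigl(\eta+m|\wh w-w|_F/f\bigr).
\]
Sum these bounds over $m$, and recall that $p$ is a polynomial. It follows that $\Psi(\wh G,z\wh w,\phi)-\Psi(G,zw,\phi)$ is analytic on the complex disc $|z|\le1/(2C_1f)$, and is bounded there by
\[
C(\eta+|\wh w-w|_F/f)=O_p(n^{-1/2}f^{-2}).
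\]
By Cauchy's estimates, its Taylor terms of order three and higher contribute $O_p(fn^{-1/2})$ at $z=1$. The terms of order zero and one vanish by Step 1.

In the term of order two, replacing $\wh G$ by $G$ costs $O(f^2\eta)$. The symmetric bilinear form associated with $\Psi_2(G,\cdot,\phi)$ is bounded by $C\|y\|\,|e|_F$ at $(y,e)$. Replacing $\wh w$ by $w+c_1$ therefore costs $O_p(fn^{-1/2})$. Finally,
\[
\Psi_2(G,w+c_1,\phi)-\Psi_2(G,w,\phi)=-c_1\Cov_G(\phi,w)/360,
\]
which proves \eqref{psi}.

\emph{Step 3: the curvature statistic.}
Put $\xi(\phi)=Q(\phi)-\Psi(G,w,\phi)$, and let
\[
\pi_s=\frac{d\bar S_s}{ds}=\frac{w(\nu-\bar S_s)}{(\nu-\bar S_s)w}.
\]
Since $dm_t/dt=n\kappa(t,w)G$, we have $\Psi(G,w,\phi)=\int_0^1p(u)\,\pi_{nu}\phi\,du$. By \eqref{scale}, $\|\pi_s-\pi_{s'}\|_*\le C|s-s'|/N$. Summation by parts then gives
\[
|\xi(\phi)|\le\frac Cn\max_{k\le n}|(S_k-\bar S_k)\phi|+\frac{C\|\phi\|}N.
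\]
The function $\phi_n=(\wh w-w)/f$ has bounded norm, and $F\phi_n^2\le\|\phi_n\|\,|\phi_n|_F=o_p(1)$. By Lemma~\ref{lem:emp}(ii), $\xi(\wh w/f)=\xi(w/f)+o_p(n^{-1/2})$.

The conditional law of $X_k$ given the past is given by the formula for $\pi_s$ with $S_{k-1}$ in place of $\bar S_s$. For $s\in[k-1,k]$, it is within $C(Z+1)/N=O_p(fn^{-1/2})$ of $\pi_s$ in $\|\cdot\|_*$. With $\phi=w/f$, therefore,
\[
\xi(\phi)=\sum_{k=1}^np_k\bigl[\phi(X_k)-E\{\phi(X_k)\mid X_1,\ldots,X_{k-1}\}\bigr]+o_p(n^{-1/2}).
\]
The summands are bounded by $C/n$. The conditional variances of $\phi(X_k)$ equal $\Var_G(\phi)+O(f)$, and $n\sum p_k^2\to1/180$. The martingale central limit theorem yields
\begin{equation}\label{clt}
\{180n/\Var_G(w)\}^{1/2}\,\xi(w)\longrightarrow W\quad\text{in distribution}.
\end{equation}

\emph{Step 4: conclusion.}
Apply \eqref{psi} to $\wh w/(C_1f)$ and use \eqref{moments}. This gives
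\[
\wh c=c_1+360\,\xi(w)/\Var_G(w)+o_p(n^{-1/2}/f).
\]
In particular $\wh c=o_p(f)$. With probability tending to one, $\inf\wt w\ge cf$ and $\|\wt w\|\le Cf$. Taking total masses in \eqref{ht} with $y=\wt w$ gives
\[
\wt N/N-1=-F\{(\wt w-w)H\}+O_p(n^{-1/2}),\qquad
H=\frac{g(\wt w)}{\wt w}\int_0^1e^{-w-u(\wt w-w)}du.
\]
Here $\|H\|\le C/f$ and $H=\{1+O(f)\}/\wt w$. Also,
\[
|F(1/\wt w-1/w)|\le C|\wt w-w|_F/f^2=o_p(1/f).
\]
Hence $FH=F(1/w)\{1+o_p(1)\}$. Since $\wt w-w=c_1-\wh c+e$ by \eqref{decomp},
\[
\wt N/N-1=\frac{360\,F(1/w)}{\Var_G(w)}\,\xi(w)+o_p(n^{-1/2}f^{-2}).
\]
By \eqref{clt}, this is asymptotically centered normal with variance
\[
\frac{720\{F(1/w)\}^2}{n\Var_G(w)}=\frac{\sigma^2}{nf^4}\{1+o(1)\}.
\]
Finally, $F(1/w)=\{1+O(f)\}G(w^{-2})/G(w^{-1})$. By \eqref{moments}, the ratio of $\wh s^{\,2}$ to this variance tends to one in probability. \qed

\subsection*{Part (ii)}

Here we scale $w$ so that $Fw=f$, and put $G=F^w$. Let $N_j$ and $w_j$ be the size and weight of class $j$. For fixed $s$, let
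\[
h=-s\bigl[720/\{n\Var_G(w)\}\bigr]^{1/2}=O(n^{-1/2}/f)=o(f).
\]
Let $N_{j,s}$ be the integer nearest to $N_jw_j/\{w_j+h(1-w_j/2)\}$. Define $h_j$ and the new weights by
\[
N_{j,s}=\frac{N_jw_j}{w_j+h_j},\qquad w_{j,s}=(w_j+h_j)e^{-hw_j/12}.
\]
Then $h_j=h(1-w_j/2)+O(f/N)$. The weights change by $o(f)$ at finitely many fixed marks. They therefore extend to a function satisfying A1 for all large $n$. The total size satisfies
\[
N_s/N-1=-hF(1/w)+o(n^{-1/2}f^{-2})=\{s+o(1)\}\sigma/(\sqrt nf^2).
\]

Suppose that $k$ draws have been made, $K_j$ of them from class $j$. The remaining weight of that class in the new model is $w_{j,s}(N_{j,s}-K_j)=w_j(N_j-K_j)e^{D_j}$, where
\[
D_j=-\frac{hw_j}{12}+\log\Bigl\{1-\frac{h_jK_j}{w_j(N_j-K_j)}\Bigr\}.
\]
Let $t$ solve $m_t(\X)=k$, so that $t=k/n+O(f)$. The curve $\bar S_k$ does not depend on the scale of $w$. Under the original model, Lemma~\ref{lem:emp}(i) thus gives, uniformly in $k$,
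\[
\frac{K_j}{w_j(N_j-K_j)}=\frac{e^{w_jt}-1}{w_j}+O_p(n^{-1/2})
=t+\frac{w_jt^2}2+O(f^2)+O_p(n^{-1/2}).
\]
Each of $hf^2$, $hn^{-1/2}$, $h^2f$ and $f/N$ is $o(n^{-1/2})$. Hence, uniformly in $k$,
\[
D_j=\log(1-ht)-\tfrac12hw_jp(k/n)+o_p(n^{-1/2}).
\]
The first term does not depend on $j$ and cancels from the selection probabilities. The remaining terms are predictable and uniformly $O_p(n^{-1/2})$.

The log likelihood ratio of draw $k+1$ is $D_j-\log E_ke^D$, evaluated at the class $j$ that is drawn. Here $E_k$ is the conditional expectation, whose class probabilities differ from those of $G$ by $O(f)$. Expand to second order and sum over $k$. The conditional variances of $D$ add up to
\[
\frac{nh^2\Var_G(w)}{4\cdot180}+o_p(1)=s^2+o_p(1).
\]
The martingale formed by the $o_p(n^{-1/2})$ remainders has predictable variation $o_p(1)$, and is negligible. By the martingale central limit theorem,
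\[
\log(dP_s/dP_0)=sW_n-s^2/2+o_p(1),
\]
where $W_n$ does not depend on $s$ and converges in distribution to $W$.

The family is thus locally asymptotically normal with unit information, and $\sqrt nf^2(N_s-N)/(\sigma N)\to s$. For such a family, the H\'ajek--Le Cam theorem bounds the local minimax risk below by the risk $E\mathcal L(|W|)$ of the normal shift experiment \citep[Theorem 3.11.5]{VW96}. \qed

\section{Proof of Theorem~\ref{thm:pow}}\label{app:pow}

The restricted class contains $q_0=e^{-w/3}$, so \eqref{shift}, \eqref{rho} and \eqref{final} remain valid. Write $w=bx^\theta$ and $\wh w=b'x^{\theta'}$, and put $\lambda=\theta'-\theta$. Since $x^\lambda=1+\lambda B(x;\lambda)$, the function $\wh w-w-c_k$ has the form
\[
\psi(x)=\beta_0+x^\theta\{\beta_1+\beta_2B(x;\lambda)\},\qquad \beta_0=-c_k.
\]
For any coefficient vector $\beta\ne0$,
\[
\psi'(x)=x^{\theta-1}\{\theta\beta_1+\beta_2+\theta'\beta_2B(x;\lambda)\}.
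\]
The function $B(\cdot;\lambda)$ is strictly increasing, and $\theta,\theta'>0$. Hence either $\psi$ is a nonzero constant or $\psi'$ has at most one zero. In both cases $\psi$ has at most two zeros, so it has none on at least one of the three intervals in A3.

By compactness of $\{|\beta|=1\}\times J^2$, we obtain $F\psi^2\ge c|\beta|^2$ and $\|\psi\|\le C|\beta|$. Therefore
\[
|\psi|_F\ge F\psi^2/\|\psi\|\ge c|\beta_0|.
\]
Combining this with \eqref{shift} gives $\rho\le C(\eta+\rho f)$. For $f$ below a small constant $f_0$, it follows that $\rho\le C\eta$. For $f\ge f_0$, the same bound follows from \eqref{rho}, because A3 bounds $v(\nu,w)$ away from zero. Now \eqref{final} gives the risk bound $Cn^{-1/2}/f=CN/n^{3/2}$.

For the lower bound, fix $\theta$ and one mark in each of the three intervals. Give each mark multiplicity $M$ in one population and $M'=\lceil(1+a)M\rceil$ in another, where $a=\frac16\min\{1,M/n^{3/2}\}$. Both sizes lie in $[M,4M]$.

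Given past counts $K_j$, the log ratio of the conditional class probabilities equals $\log(1-K_j/M')-\log(1-K_j/M)$, up to a term that does not depend on $j$. Its range is at most $C(a+1/M)n/M$. Thus
\[
\mathrm{KL}(P,P')\le C(a+1/M)^2n^3/M^2\le C,
\]
and \eqref{lecam} gives a risk of at least $ca$. \qed

\begin{thebibliography}{99}
\bibitem[Anderson(1979)]{Anderson79} Anderson, J. A. (1979). Multivariate logistic compounds. \emph{Biometrika} 66, 17--26.
\bibitem[Andreatta and Kaufman(1986)]{AK86} Andreatta, G. and Kaufman, G. M. (1986). Estimation of finite population properties when sampling is without replacement and proportional to magnitude. \emph{J. Amer. Statist. Assoc.} 81, 657--666.
\bibitem[Bickel et al.(1992)]{BNW92} Bickel, P. J., Nair, V. N. and Wang, P. C. C. (1992). Nonparametric inference under biased sampling from a finite population. \emph{Ann. Statist.} 20, 853--878.
\bibitem[Box and Cox(1964)]{BC64} Box, G. E. P. and Cox, D. R. (1964). An analysis of transformations. \emph{J. Roy. Statist. Soc. B} 26, 211--252.
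\bibitem[Chang et al.(2026)]{CLTL26} Chang, Y., Liu, S., Tian, Q. and Li, P. (2026). Semiparametric receiver operating characteristic analysis in the presence of an imperfect reference standard via a Box--Cox density ratio model. arXiv preprint.
\bibitem[Finkelstein et al.(1993)]{FMS93} Finkelstein, D. M., Moore, D. F. and Schoenfeld, D. A. (1993). A proportional hazards model for truncated AIDS data. \emph{Biometrics} 49, 731--740.
\bibitem[Gordon(1983)]{Gordon83} Gordon, L. (1983). Successive sampling in large finite populations. \emph{Ann. Statist.} 11, 702--706.
\bibitem[Gordon(1993)]{Gordon93} Gordon, L. (1993). Estimation for large successive samples with unknown inclusion probabilities. \emph{Adv. Appl. Math.} 14, 89--122.
\bibitem[Handcock et al.(2014)]{HGM14} Handcock, M. S., Gile, K. J. and Mar, C. M. (2014). Estimating hidden population size using respondent-driven sampling data. \emph{Electron. J. Stat.} 8, 1491--1521.
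\bibitem[Moran(1951)]{Moran51} Moran, P. A. P. (1951). A mathematical theory of animal trapping. \emph{Biometrika} 38, 307--311.
\bibitem[Nair and Wang(1989)]{NW89} Nair, V. N. and Wang, P. C. C. (1989). Maximum likelihood estimation under a successive sampling discovery model. \emph{Technometrics} 31, 423--436.
\bibitem[Ros\'en(1972)]{Rosen72} Ros\'en, B. (1972). Asymptotic theory for successive sampling with varying probabilities without replacement, I. \emph{Ann. Math. Statist.} 43, 373--397.
\bibitem[Tsybakov(2009)]{Tsy09} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Udevitz and Pollock(1995)]{UP95} Udevitz, M. S. and Pollock, K. H. (1995). Using effort information with change-in-ratio data for population estimation. \emph{Biometrics} 51, 471--481.
\bibitem[van der Vaart and Wellner(1996)]{VW96} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
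\bibitem[West(1996)]{West96} West, M. (1996). Inference in successive sampling discovery models. \emph{J. Econometrics} 75, 217--238.
\bibitem[Zippin(1956)]{Zippin56} Zippin, C. (1956). An evaluation of the removal method of estimating animal populations. \emph{Biometrics} 12, 163--189.
\end{thebibliography}
\end{document}
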